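\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\termdef}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cw}{\mathbf{cw}}
\newcommand{\cv}{\mathbf{cv}}
\newcommand{\vc}{\mathbf{vc}}
\newcommand{\LS}{\mathbf{ls}}
\newcommand{\LT}{\mathbf{lt}}
\newcommand{\BS}{\mathbf{bs}}
\newcommand{\BT}{\mathbf{bt}}
\newcommand{\opt}{\mathbf{opt}}

\begin{document}

\title{Synchronous Context-Free Grammars\\ and Near-Optimal Parsing Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tabular parser for a Synchronous Context-Free Grammar (SCFG) uses space and time polynomial in the sentence length. The exponents depend on the order in which the nonterminals of each rule are combined, and are at most $2r+2$ for a rule with $r$ linked pairs. We prove that, for some $\varepsilon>0$, it is NP-hard to approximate the best exponent within an additive error of $\varepsilon r$. This holds for space and for time, and for linear as well as general binary strategies. The proof is a reduction of linear size from maximum cut in graphs of bounded degree. From a recent result of Bonnet we also derive, for every constant $C$ and some $\alpha>0$, that exponent $\alpha r$ is NP-hard to distinguish from exponent $C\alpha r$.
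\end{abstract}

\section{Introduction}

A Synchronous Context-Free Grammar (SCFG) generates pairs of strings, and serves as a model of translation in compilers and in natural language processing \cite{AU69}. Each rule has two right-hand sides, whose nonterminals are linked in $r$ pairs according to a permutation. A tabular parser assembles these pairs by a \termdef{strategy}. A \termdef{binary} strategy merges two partial analyses at each step, and a \termdef{linear} strategy always adds a single pair. The strategy determines the exponent of the sentence length in the space and the time used for the rule. These exponents never exceed $2r+2$, and for some rules they are necessarily linear in $r$ \cite{GS07}.

Crescenzi, Gildea, Marino, Rossi and Satta \cite{CGMRS} proved that finding the best linear strategy is NP-hard, for space and for time. Their proof does not exclude an efficient algorithm that misses the best exponent by a small amount. It also turns a graph with $n$ vertices into a rule of length $\Theta(n^9)$, so it says little about the cost of an exact search.

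We address both points, for linear and binary strategies and for both resources. We show that an additive error of $\varepsilon r$ is unavoidable unless P${}={}$NP (Theorem~\ref{thm:additive}). This is optimal up to the value of $\varepsilon$, since every strategy has error $O(r)$. Our reduction starts from maximum cut in an $n$-vertex graph of bounded degree and produces a rule of length $O(n)$ (Theorem~\ref{thm:main}). Hence lower bounds on the running time for maximum cut pass to parsing strategies with only a constant factor lost in the input size. A separate and much shorter argument, which relies on a recent preprint and is not of linear size, makes the ratio between the two exponents arbitrarily large (Theorem~\ref{thm:ratio}).

The linear reduction has three parts. Section~\ref{sec:checks} builds a sparse system of parity checks that expands very well and still has linearly many free variables. Section~\ref{sec:width} uses it to encode maximum cut as a balanced cut problem, and uses superconcentrators to force every good layout through a balanced cut. Section~\ref{sec:scfg} turns the resulting multigraphs into permutations.

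\paragraph*{Relation with previous work}
Gildea and Satta \cite{GS16} extended the NP-hardness result of \cite{CGMRS} to the space used by binary strategies. For their time, which is the open problem of \cite{CGMRS}, they showed that an efficient algorithm would improve the approximation of treewidth. Building on a manuscript about sparsest cut \cite{Ope26}, Bonnet \cite{Bon26b} has recently shown that treewidth, cutwidth and carving width of cubic graphs are NP-hard to approximate within any constant factor. His threshold is $O(n^{2/3})$ on $n$ vertices. Theorem~\ref{thm:ratio} adapts his construction to linear thresholds and to permutations, and so gives a second proof of Theorem~\ref{thm:additive}. Our first proof uses neither \cite{Bon26b} nor \cite{Ope26}.

A linear reduction is known for the treewidth of dense graphs \cite{Bon26a}. The lack of one for cutwidth in bounded degree is noted in \cite{KL23,Bon26a}. As far as we know, Section~\ref{sec:width} gives the first.

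Several of our ingredients have precedents. Feige \cite{Fei02} and Khot \cite{Kho06} derived hardness of bisection from well-mixing constraints. Our groups, and the proof of their spectral gap through angles between subgroups, follow \cite{EJ10,KO18}. Codes with low-degree constraints on cosets are studied in \cite{DLZ25,KT26}. Our lower bound on the number of solutions uses Lang's equation and the Cartier operator, and was suggested by the supersingular curves on Hilbert modular surfaces \cite{BG99}. The use of a heavy gadget to control a layout comes from \cite{MPS85,CGMRS}, where the gadget is a grid.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. Multigraphs have no loops, and edges are counted with multiplicity.

\subsection{Parsing Strategies for SCFGs}

Only the permutation $\pi$ of a synchronous rule matters here. The linked pairs are numbered $1,\dots,r$ along the first right-hand side, with $r\ge3$, and appear as $\pi(1),\dots,\pi(r)$ along the second. Each side has $r+1$ \termdef{boundaries}, namely the positions before, between and after its nonterminals. Each pair touches four boundaries. For $S\subseteq[r]$, let $\partial S$ be the set of boundaries touched by exactly one pair of $S$. A partial analysis of $S$ stores one string position for each element of $\partial S$, and $|\partial S|/2$ is its fan-out.

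A binary strategy is a rooted binary tree with leaf set $[r]$. We identify each node with the set of leaves below it. The strategy is linear if every internal node has a leaf as a child. Its \termdef{space exponent} is the maximum of $|\partial S|$ over its nodes. Its \termdef{time exponent} is the maximum of $|\partial S_1\cup\partial S_2|$ over pairs of siblings. We write $\LS(\pi)$ and $\LT(\pi)$ for the least space and time exponents of a linear strategy, and $\BS(\pi)$ and $\BT(\pi)$ for those of a binary strategy.

\subsection{Multigraphs and Widths}

For a set $S$ of vertices of a multigraph $G$, let $\delta_G(S)$ count the edges with exactly one end in $S$. The \termdef{cutwidth} $\cw(G)$ is the minimum, over vertex orders, of the largest value of $\delta_G$ on a prefix.

A \termdef{tree layout} of $G$ is an unrooted tree whose leaves are the vertices of $G$ and whose internal nodes have degree three. A tree edge splits the vertices into two \termdef{sides}, and an internal node splits them into three \termdef{branches}. In either case the \termdef{load} is the number of edges of $G$ joining different parts. At a node with branches $A,X,Z$ it equals $\frac12(\delta_G(A)+\delta_G(X)+\delta_G(Z))$, and is at least the load of each incident tree edge. The \termdef{carving width} $\cv(G)$ is the least possible maximum load of a tree edge. The \termdef{vertex congestion} $\vc(G)$ is the least possible maximum load of an internal node.

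We often use the following standard fact. Let the leaves carry nonnegative weights, none exceeding half of the total. Then at some internal node every branch has at most half of the weight. The tree edge leading to the heaviest branch has at least a third of the weight on each side.

The \termdef{permutation multigraph} $G_\pi$ of \cite{CGMRS} is the union of the red path $1,\dots,r$ and the green path $\pi(1),\dots,\pi(r)$.

\begin{lemma}\label{lem:basic}
All four exponents lie between $\BS(\pi)$ and $\LT(\pi)$. Moreover $\LS(\pi)\ge\LT(\pi)-4$, and
\[
\cv(G_\pi)\le\BS(\pi)\le\cv(G_\pi)+4,\qquad
\vc(G_\pi)\le\BT(\pi)\le\LT(\pi)\le\cw(G_\pi)+8 .
\]
\end{lemma}

\begin{proof}
Since $\partial(S_1\cup S_2)\subseteq\partial S_1\cup\partial S_2$, the space exponent of a strategy is at most its time exponent. For a linear strategy the difference is at most four. The edges of $G_\pi$ correspond to all boundaries except the four outer ones. Hence $|\partial S|$ exceeds $\delta_{G_\pi}(S)$ by an amount between $0$ and $4$, and $|\partial S_1\cup\partial S_2|$ is at least the load of the partition into $S_1$, $S_2$ and the rest. Finally, suppressing the root turns a strategy into a tree layout, rooting at an edge does the converse, and a vertex order defines a linear strategy.
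\end{proof}

\section{Parity Checks and Expansion}\label{sec:checks}

We need a system of parity checks of constant size $q$ with two properties. The graph joining variables that share a check must have normalized second eigenvalue at most $q^{-2}$. In addition, a constant fraction of the variables must be free. Our system has many more checks than variables, so the second property does not follow by counting. Only Theorem~\ref{thm:checks} is used in later sections.

\subsection{Construction of the Checks}

Let $p=2^{10}$ and $q=p^2$, and let $\K$ be the algebraic closure of $\F_2$. Fix $t\ge2$. We consider $24\times24$ matrices over $\K[T]/(T^t)$, viewed as $4\times4$ arrays of $6\times6$ blocks, with block indices modulo $4$. The superscript $(p)$ raises every field coefficient to the power $p$ and leaves $T$ fixed; it respects sums and products. The superscript $(q)$ is defined likewise.

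Let $E_i(X)$ have the block $X\in\K^{6\times6}$ at position $(i,i+1)$ and zeros elsewhere. For $x=(X_1,X_3)$ and $y=(X_2,X_4)$, put
\[
a(x)=1+T\bigl(E_1(X_1)+E_3(X_3)\bigr),\qquad b(y)=1+T\bigl(E_2(X_2)+E_4(X_4)\bigr).
\]
Then $a(x+x')=a(x)a(x')$, so $a(x)^{-1}=a(x)$, and the same holds for $b$. Our variables are the elements of the finite group $\Gamma$ generated by the four subgroups
\[
U_i=\{1+TE_i(X):X\in\F_q^{6\times6}\}.
\]
Each $\gamma\in\Gamma$ is congruent to $a(x)b(y^{(p)})$ modulo $T^2$ for a unique pair $z(\gamma)=(x,y)\in\F_q^{144}$. The map $z$ is a surjective homomorphism. Its kernel $\Gamma_0$ has index $q^{144}$.

Let $W=(W_1,\dots,W_4)$ be a tuple of three-dimensional subspaces of $\F_q^6$. A tuple $X=(X_1,\dots,X_4)$ of blocks over $\F_q$ \termdef{fits} $W$ if each $X_i$ vanishes on $W_{i+1}$ and has its image in $W_i$. If $X$ and $X'$ fit $W$, then $X_iX'_{i+1}=0$. Hence the matrices $1+T\sum_iE_i(X_i)$, for $X$ fitting $W$, form an abelian subgroup $H_W$ of $\Gamma$, of order $q^{36}$. For a nonzero $X$ fitting $W$, put $\xi=(X_1,X_3)$, $\zeta=(X_2,X_4)$ and
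\[
\ell_X(\tau)=a(\tau\xi)\,b(\tau^p\zeta).
\]
This defines an injective homomorphism from the additive group of $\F_q$ into $H_W$.

For every such pair $(W,X)$, we take all left cosets of $\ell_X(\F_q)$ as \termdef{checks}. Let $\mathcal C$ be the resulting list, with repetitions. Each check has $q$ elements. Each variable lies in exactly $d$ checks, where $d$ is the number of pairs $(W,X)$ and does not depend on $t$.

\subsection{Expansion}

\begin{lemma}\label{lem:expansion}
If $m\in\mathbb R^\Gamma$ has sum zero, then
$\sum_{C\in\mathcal C}\sum_{\{u,v\}\subseteq C}m_um_v\le\frac{d}{2q}\|m\|^2$,
where the inner sum is over unordered pairs of distinct elements.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\mathbb C^\Gamma$ by right translation. For a subgroup $U$, averaging over $U$ is an orthogonal projection $P_U$. Put $P_i=P_{U_i}$, $Q_i=1-P_i$ and $\mathcal L=\sum_iQ_i$. Inequalities between operators refer to the positive semidefinite order.

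We first bound the spectral gap of $\mathcal L$. The commutator of $1+TE_1(X)$ and $1+TE_2(X')$ is the identity plus the block $T^2XX'$ at position $(1,3)$. Such matrices commute with $U_1$ and $U_2$. Decompose $\mathbb C^\Gamma$ into their common eigenspaces, indexed by additive characters $\chi$ of $\F_q^{6\times6}$.

If $\chi$ is trivial, then $P_1$ and $P_2$ commute on its eigenspace. Otherwise, translation by $1+TE_2(X')$ takes a $U_1$-invariant vector to one on which $U_1$ acts by the character $X\mapsto\chi(XX')$. The matrices $X'$ for which this character is trivial form a proper $\F_q$-subspace. So on this eigenspace $\|P_1P_2P_1\|\le1/q$, and $\|P_1+P_2\|\le1+\|P_1P_2\|\le5/4$.

Thus all nonzero eigenvalues of $Q_1+Q_2$ are at least $3/4$, which gives $Q_1Q_2+Q_2Q_1\ge-\frac14(Q_1+Q_2)$. The same holds for each cyclically adjacent pair. Since $Q_i$ and $Q_{i+2}$ commute, their product is positive semidefinite. Summing gives $\mathcal L^2\ge\frac12\mathcal L$. The kernel of $\mathcal L$ consists of the constant vectors, so $m=\sum_iQ_ih$ for some $h$ with $\|h\|\le2\|m\|$.

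Let $\Pi$ be the average of $P_{H_W}$ over all $W$. A nontrivial character of $U_i$ has the form $X\mapsto\psi(\operatorname{tr}YX)$, with $Y\ne0$ and $\psi$ a fixed nontrivial additive character of $\F_q$. It is trivial on $H_W\cap U_i$ only if $YW_i\subseteq W_{i+1}$. For random $W$ this has probability at most $2q^{-3}$. Indeed, $W_i\subseteq\ker Y$ has probability at most $q^{-3}$, and so has the event that $W_{i+1}$ contains a given nonzero vector. As $P_{H_W}\le P_{H_W\cap U_i}$, we obtain $\|\Pi^{1/2}Q_ih\|^2\le2q^{-3}\|h\|^2$. By the triangle inequality,
\[
\langle m,\Pi m\rangle\le128q^{-3}\|m\|^2\le q^{-2}\|m\|^2 .
\]

For fixed $\tau\ne0$, the map $X\mapsto\ell_X(\tau)$ is a bijection from the nonzero tuples fitting $W$ onto $H_W\setminus\{1\}$. The sum in the statement is therefore $\frac12d(q-1)\langle m,\Pi'm\rangle$, where $\Pi'=(q^{36}\Pi-1)/(q^{36}-1)$. Since $\Pi\le1$, we have $\Pi'\le\Pi$, and the lemma follows.
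\end{proof}

\subsection{Solutions}

We will place $\Gamma$ on an algebraic variety so that every check consists of the $\F_q$-points of a polynomial curve. Solutions will come from functions of low degree on these curves. The next lemma supplies such functions, with a bound that does not depend on the number of unknowns.

Let $\Omega$ be the completion of an algebraic closure of the Laurent series field $\K((\theta))$, with its non-archimedean absolute value normalized by $|\theta|=1/2$. Nonzero elements of $\K$ have absolute value $1$. Vectors and matrices carry the maximum norm.

\begin{lemma}\label{lem:interpolation}
Let $M(z)$ be a square matrix such that $M$ and $M^{-1}$ have entries in $\K[z_1,\dots,z_s]$ of degree at most $c$, where $c\ge1$. Let $\mathcal Y$ be the set of pairs $(z,w)$ of vectors over $\Omega$ with $|z|\le2$ and $w^{(p)}=M(z)w$. For $f\in\K[z,w]$, put $\|f\|=\sup_{\mathcal Y}|f|$. Prescribe values in $\{0,1\}$ at finitely many points $(0,w)\in\mathcal Y$ with coordinates in $\K$. Then some $f$ takes these values and has $\|f\|\le2^{6cs+1}$.
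\end{lemma}

\begin{proof}
On $\mathcal Y$ we have $|w|^p\le2^c|w|$. Hence $|w|\le2^c$ and $|w^{(p)}|\le2^{2c}$, and every $\|f\|$ is finite. Let $\mathcal I$ be the ideal generated by the entries of $w-M^{-1}w^{(p)}$; it vanishes on $\mathcal Y$. Extend $\partial/\partial z_i$ to a derivation $D_i$ of $\K[z,w]$ by setting $D_iw=(\partial M^{-1}/\partial z_i)\,w^{(p)}$. It annihilates the generators of $\mathcal I$, and so preserves $\mathcal I$. We claim that
\begin{equation}\label{eq:cauchy}
\|D_if\|\le2^{5c}\|f\| .
\end{equation}

Fix $(z,w)\in\mathcal Y$, and let $\eta=2^{-5c}$. Consider the power series $\sum_jr_jh^j$ over $\Omega$ with $|r_j|\eta^j\to0$. They form a complete normed algebra under $\max_j|r_j|\eta^j$. Put $M_h=M(z+he_i)$, where $e_i$ is a unit vector. Then $M_h^{-1}$ has norm at most $2^c$, and $M_h^{-1}-M_0^{-1}$ has norm at most $2^c\eta$. Consequently the map
\[
v\longmapsto(M_h^{-1}-M_0^{-1})\,w^{(p)}+M_h^{-1}v^{(p)},
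\]
where $v^{(p)}$ is the vector of $p$-th powers, preserves the set of vectors of series with $v(0)=0$ and norm at most $2^{-2c}$. On this set it has Lipschitz constant at most $2^{-c}$, because $v^{(p)}-v'^{(p)}=(v-v')^{(p)}$. Its fixed point $v$ satisfies $(w+v)^{(p)}=M_h(w+v)$, and the coefficient of $h$ in $v$ is the value of $D_iw$.

So $(z+he_i,w+v(h))\in\mathcal Y$ whenever $|h|\le\eta$. The series $f(z+he_i,w+v(h))$ is bounded by $\|f\|$ on this disc, and its linear coefficient is $(D_if)(z,w)$. By the maximum modulus principle \cite[Section 5.1.4]{BGR84}, the supremum of a series on the disc equals $\max_j|r_j|\eta^j$. This proves (\ref{eq:cauchy}).

Now substitute $M^{-1}w^{(p)}$ for $w$ in $f$. Only even powers of the entries of $w$ remain, and every element of $\K$ is a square. Hence, modulo $\mathcal I$,
\[
f\equiv\sum_{A\subseteq[s]}f_A^2\prod_{i\in A}z_i
\]
for some polynomials $f_A$. In characteristic two, $1+z_iD_i$ annihilates the terms with $i\in A$ and fixes the others. Therefore $f_\emptyset^2\equiv\prod_i(1+z_iD_i)f$, and (\ref{eq:cauchy}) gives $\|f_\emptyset\|^2\le2^{6cs}\|f\|$. At points of $\mathcal Y$ with $z=0$ we have $f_\emptyset^2=f$, so values in $\{0,1\}$ are unchanged.

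Start from any polynomial with the prescribed values, and repeatedly replace $f$ by $f_\emptyset$. Each step at least halves any excess of $\log_2\|f\|$ over $6cs$.
\end{proof}

\begin{lemma}\label{lem:extension}
Every map $\Gamma_0\to\F_2$ extends to a map $\Gamma\to\F_2$ whose sum over each check is zero.
\end{lemma}

\begin{proof}
For $z=(x,y)$, consider the following equations in two unknown matrices $g,h$:
\[
g^{(p)}=h\,a(x^{(p)})\,b(y),\qquad h^{(p)}=g\,b(y^{(p)})\,a(x).
\]
If $w$ lists all coefficients of $g$ and $h$, they read $w^{(p)}=M(z)w$. The values of $a$ and $b$ are involutions, so both $M$ and $M^{-1}$ have degree at most $p+1$. Thus Lemma~\ref{lem:interpolation} applies with $s=144$ and $c=p+1$. In terms of $u=g\,b(y^{(p)})$ and $u'=h\,a(x^{(p)})$, the equations become
\begin{equation}\label{eq:lang}
u^{(p)}=u'\,b(y+y^{(q)}),\qquad u'^{(p)}=u\,a(x+x^{(q)}).
\end{equation}
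Each $\gamma\in\Gamma$ gives a solution $P_\gamma$, with $z=z(\gamma)$, $u=\gamma$ and $u'=\gamma^{(p)}$. The points $P_\gamma$ with $\gamma\in\Gamma_0$ are distinct and have $z=0$. Choose $f$ with the prescribed values at these points and with $\log_2\|f\|\le864(p+1)+1<q-1$.

Consider a check $\gamma\,\ell_X(\F_q)$. For $\tau\in\Omega$, set
\[
z=z(\gamma)+\tau(\xi,\zeta^{(p)}),\qquad
u=\gamma\,a(\tau\xi)\,b(\tau^p\zeta),\qquad
u'=\gamma^{(p)}a(\tau^p\xi^{(p)})\,b(\tau\zeta^{(p)}).
\]
Here $x+x^{(q)}=(\tau+\tau^q)\xi$ and $y+y^{(q)}=(\tau+\tau^q)\zeta^{(p)}$. Since $X_iX_{i+1}=0$ for all $i$, the values of $a$ on multiples of $\xi$ commute with the values of $b$ on multiples of $\zeta$. It follows that (\ref{eq:lang}) holds for every $\tau$. For $\tau\in\F_q$ this solution is $P_{\gamma\ell_X(\tau)}$.

Along this curve $f$ is a polynomial $\varphi\in\K[\tau]$. If $\varphi\ne0$, then $2^{\deg\varphi}=|\varphi(\theta^{-1})|\le\|f\|$, so $\deg\varphi<q-1$. Hence $\sum_{\tau\in\F_q}\varphi(\tau)=0$. The map $\gamma\mapsto f(P_\gamma)$ therefore sums to zero over every check. Compose it with an $\F_2$-linear map $\K\to\F_2$ that fixes $1$.
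\end{proof}

\begin{theorem}\label{thm:checks}
Given $n$, one can construct in time polynomial in $n$ a set $\Gamma$ of $N=O(n)$ variables, a subset $I$ of size $n$, and a list $\mathcal C$ of $q$-element subsets of $\Gamma$, with every variable in exactly $d$ of them, such that:
\begin{enumerate}
\item[(a)] every map $I\to\{\pm1\}$ extends to $y\in\{\pm1\}^\Gamma$ with $\prod_{v\in C}y_v=1$ for all $C\in\mathcal C$;
\item[(b)] the inequality of Lemma~\ref{lem:expansion} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Increasing $t$ by one multiplies $|\Gamma|$ by at most $q^{576}$. When all four blocks are identity matrices, $(a(x)b(y))^j$ has degree exactly $2j$ in $T$ before truncation, so $|\Gamma|\ge t/2$. Take the least $t\ge2$ with $|\Gamma_0|\ge n$. Then $t$ and $N$ are $O(n)$, and $\Gamma$ can be listed by breadth-first search from its generators. Choose $I\subseteq\Gamma_0$, and apply Lemmas~\ref{lem:expansion} and~\ref{lem:extension}.
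\end{proof}

\section{Maximum Cut and Width}\label{sec:width}

In this section $\Delta\ge1$ is fixed, and $G$ is a graph with $n$ vertices and maximum degree at most $\Delta$. Constants may depend on $\Delta$. Let $u(G)$ be the least number of edges left uncut by a bipartition of $G$. We take $\Gamma$, $N$, $I$ and $\mathcal C$ from Theorem~\ref{thm:checks}, and identify the vertices of $G$ with $I$. All constructions below take polynomial time.

\subsection{From Maximum Cut to Balanced Cuts}

We first build a multigraph $H$ with two special vertices $s_1,s_2$, called \termdef{poles}. Its other vertices are \termdef{ordinary}, and include two \termdef{literals} $v^+,v^-$ for each $v\in\Gamma$. For a set $S$ of ordinary vertices, put
\[
f(S)=\delta_H(S\cup\{s_1\}),\quad m_v=|S\cap\{v^+,v^-\}|-1,\quad \mu(S)=\sum_vm_v,\quad \nu(S)=\sum_v|m_v| .
\]
Thus $\mu(S)=0$ says that $S$ has half of the literals, and $\nu(S)=0$ says that it has one from each pair.

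\begin{lemma}\label{lem:H}
One can construct $H$, with $O(N)$ vertices and edges and with ordinary vertices of degree at most a constant $B$, and an integer $K_0\ge0$, such that $f^*=K_0+2u(G)$ satisfies:
\begin{enumerate}
\item[(a)] $f(S^*)=f^*$ for some $S^*$ with $\nu(S^*)=0$;
\item[(b)] $f(S)\ge f^*+\nu(S)$ whenever $\mu(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $q$ literals, of which $j$ lie in $S$. Put $\sigma_i=1$ if the $i$-th lies in $S$, and $\sigma_i=-1$ otherwise. A \emph{threshold vertex} with parameter $\theta\in\{0,\dots,q\}$ has one edge to each of these literals, $q-\theta$ edges to $s_1$, and $\theta$ edges to $s_2$. On its better side it contributes $q-|j-\theta|$ to $f$. The \emph{odd gadget} has one threshold vertex for each odd $\theta$, and the \emph{even gadget} has one for each even $\theta$. With $\iota=j\bmod2$, direct summation gives
\[
\sum_{\theta\text{ odd}}|j-\theta|=\frac{j^2+(q-j)^2}4-\frac\iota2,\qquad
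\sum_{\theta\text{ even}}|j-\theta|=\frac{j^2+(q-j)^2}4+\frac q2+\frac\iota2 .
\]
Up to additive constants, the least contribution of a gadget is therefore $-\frac14\sum_{i<i'}\sigma_i\sigma_{i'}\mp\frac14\prod_i\sigma_i$, with the upper sign for the odd gadget.

For each check $C$ and each sign vector $\epsilon\in\{\pm1\}^C$, put $\Delta$ copies of a gadget on the literals $v^{\epsilon_v}$, $v\in C$. Use the odd gadget if $\prod_v\epsilon_v=1$, and the even gadget otherwise. Let $y_v=|S\cap\{v^+\}|-|S\cap\{v^-\}|$, so that $v^{\epsilon_v}$ has sign $m_v+\epsilon_vy_v$. Summing over $\epsilon$ shows that the least total contribution of the gadgets is
\begin{equation}\label{eq:gadgets}
K_0+\Delta2^{q-2}\sum_{C\in\mathcal C}\Bigl(1-\prod_{v\in C}y_v-\sum_{\{u,v\}\subseteq C}m_um_v\Bigr),
\end{equation}
where $K_0$ is its value when the literals in $S$ are exactly the positive ones.

For each edge $uv$ of $G$, add the edges $u^+v^-$ and $u^-v^+$. If $m_u=m_v=0$, both are cut when $y_u=y_v$, and neither is cut otherwise. Extending an optimal bipartition by Theorem~\ref{thm:checks}(a) proves (a).

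For (b), note that $y_v=0$ whenever $m_v\ne0$. At least $d\nu(S)/q$ checks contain such a variable, and $\|m\|^2=\nu(S)$. By Theorem~\ref{thm:checks}(b), the sum in (\ref{eq:gadgets}) is at least $d\nu(S)/(2q)$. So the gadgets contribute at least $K_0+(\Delta+1)\nu(S)$. Moving $\nu(S)$ literals makes $m$ vanish, so the edges that come from $G$ contribute at least $2u(G)-\Delta\nu(S)$.
\end{proof}

\subsection{Chains}

A grid of width $N$ has quadratic size. We replace it by a gadget of linear size.

A superconcentrator is an acyclic digraph with $N$ inputs and $N$ outputs in which, for every $k$, any $k$ inputs and any $k$ outputs are joined by $k$ vertex-disjoint paths. Superconcentrators with $O(N)$ edges can be constructed in polynomial time \cite{GG81}. We modify one as follows. Make its degrees bounded by replacing each vertex with a binary in-tree followed by a binary out-tree. Attach fresh inputs and outputs, and delete isolated vertices. Equalize the in-degree and out-degree of each inner vertex by adding edges from the inputs or to the outputs, distributed evenly among them. The total degrees of the inputs and of the outputs are now equal. So we can add edges from inputs to outputs until all of them have the same constant degree $D$, chosen to bound the inner degrees as well. We call the result a \termdef{link}.

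Put $Q=DN$ and $a=4D+2$. A \termdef{chain} $R$ consists of \termdef{layers} $Y_1,\dots,Y_\ell$ of $N$ vertices each, with $\ell\ge4a$, and a link in either direction between every two consecutive layers. Directions are ignored in cuts. For a vertex set $A$, put $t_j=|A\cap Y_j|$, and call $w(A)=\sum_jt_j$ its \termdef{weight}. The set is \termdef{central} if $aN\le w(A)\le(\ell-a)N$. Its \termdef{excess} is $e(A)=\delta_R(A)-Q$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] If $w(A)\le aN$, then $\delta_R(A)\ge\min\{w(A),N/4\}$.
\item[(b)] If $A$ is central, then $e(A)\ge0$.
\item[(c)] If $A$ is central and $e=e(A)\le N/10$, then for some index $1<J<\ell$ one of the following holds. Either $t_j\ge N-2e$ for $j<J$ and $t_j\le2e$ for $j>J$, and we call $A$ a \termdef{left set}. Or $t_j\le2e$ for $j<J$ and $t_j\ge N-2e$ for $j>J$, and we call $A$ a \termdef{right set}.
\end{enumerate}
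\end{lemma}

\begin{proof}
Let $x_j=\min\{t_j,N-t_j\}$. In the $j$-th link, the numbers of edges leaving and entering $A$ differ by $D|t_j-t_{j+1}|$. By the superconcentrator property, both are at least $\min\{x_j,x_{j+1}\}$. Hence
\begin{equation}\label{eq:chain}
\delta_R(A)\ge DV+\Psi,\qquad V=\sum_{j<\ell}|t_j-t_{j+1}|,\quad\Psi=\sum_{j<\ell}2\min\{x_j,x_{j+1}\}.
\end{equation}

(a) The $j$-th link contributes at least $x_j+x_{j+1}$ to this bound. If all $t_j\le N/2$, this gives $\delta_R(A)\ge w(A)$. Otherwise $V\ge N/4$, because the average of the $t_j$ is at most $N/4$.

(b) If $V>2N$, then $e(A)>N$. So assume $V\le2N$. Put $\alpha=N-\max_jt_j$ and $\beta=\min_jt_j$. Since $x_j\ge t_j(N-t_j)/N\ge\alpha t_j/N$,
\[
\Psi\ge\frac\alpha N\sum_{j<\ell}\bigl(t_j+t_{j+1}-|t_j-t_{j+1}|\bigr)\ge\frac\alpha N\bigl(w(A)-V\bigr)\ge4D\alpha .
\]
The same argument for the complement gives $\Psi\ge4D\beta$. Put $V'=V-(N-\alpha-\beta)$, which is nonnegative. Then (\ref{eq:chain}) yields $e(A)\ge DV'+\Psi/2\ge0$.

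(c) By these inequalities, $V'$, $\alpha$, $\beta$ and every $\min\{x_j,x_{j+1}\}$ are at most $e$. By symmetry, assume that a maximum of the sequence $(t_j)$ precedes a minimum. Its decreases total at least $N-\alpha-\beta$, so its increases total at most $e$. Thus $t_j\le t_i+e$ for $i<j$. In particular $t_1\ge N-2e$ and $t_\ell\le2e$.

Let $J$ be the last index with $t_J>2e$. If $J=1$, the claim holds with index $2$. Otherwise $t_{J-1}$ and $t_J$ both exceed $e$. As $\min\{x_{J-1},x_J\}\le e$, one of them is at least $N-e$. Hence $t_j\ge N-2e$ for all $j<J$.
\end{proof}

To \termdef{spread} a pole over a layer is to delete the pole and distribute its edge ends evenly over that layer. For a set $A$ in the resulting multigraph, $f(A)$, $\mu(A)$ and $\nu(A)$ refer to the ordinary vertices of $H$ in $A$.

\subsection{Cutwidth and Vertex Congestion}

Put $L=B+1$ and $\ell=6a+L$. Take a chain $R$ with $\ell$ layers, each indexed by $\Gamma$, and with all links directed forward. Spread $s_1$ over $Y_1$ and $s_2$ over $Y_\ell$. For each $v$, join $v^+$ and $v^-$ to the vertex $v$ in each of the \termdef{middle layers} $Y_{3a+1},\dots,Y_{3a+L}$. We call these the \termdef{coupling} edges. They and the edges of $H$ are the \termdef{light} edges.

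Choose a constant $B'$ such that each vertex meets at most $B'$ light edges and there are at most $B'N$ light edges in all. Give every edge of $R$ multiplicity $\Lambda=20\ell B'$. The result $G_1$ is connected, and has bounded degree and $O(n)$ vertices. Cuts and loads in $R$ are still measured without the factor $\Lambda$. Put
\[
K_1=\Lambda Q+LN+f^* .
\]

\begin{lemma}\label{lem:upper}
$\cw(G_1)\le K_1$.
\end{lemma}

\begin{proof}
List $S^*$, then the chain in a topological order beginning with $Y_1$ and ending with $Y_\ell$, and then the remaining vertices. A prefix that contains none or all of the chain cuts at most $B'N\le K_1$ edges. Any other prefix cuts exactly $D(t_1-t_\ell)$ edges of $R$. It also cuts exactly $LN$ coupling edges, because $\nu(S^*)=0$. If $t_1=N$ and $t_\ell=0$, the total is $K_1$. Each missing vertex of $Y_1$ and each included vertex of $Y_\ell$ saves $\Lambda D$ and costs at most $B'$.
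\end{proof}

\begin{lemma}\label{lem:lower}
$\vc(G_1)\ge K_1$.
\end{lemma}

\begin{proof}
Call a set $A$ \emph{clean} if, for some $1<J<\ell$, it contains all layers before $Y_J$ and misses all layers after $Y_J$. For such a set, let $k_v$ count the middle layers whose vertex $v$ lies in $A$. There is $k\in\{0,\dots,L-1\}$ with $k_v\in\{k,k+1\}$ for all $v$. The set $A$ cuts $LN+\sum_vm_v(L-2k_v)$ coupling edges. Together with Lemma~\ref{lem:H}(b), this shows:
\begin{itemize}
\item[($*$)] A clean set $A$ with $\mu(A)=0$ cuts at least $LN-\nu(A)$ coupling edges and at least $f^*+\nu(A)$ edges of $H$.
\end{itemize}

Suppose that all loads of some tree layout are below $K_1$. Then all loads in $R$ are below $Q+N/20$. Call a tree edge central if its sides are central. There is such an edge, since some edge has a third of the weight on each side. An edge between two central edges is central. No node meets three central edges, since its load in $R$ would be at least $3Q/2$. So the central edges form a path. Let $A_0\subset\dots\subset A_z$ be their sides towards one end of it.

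The set $A_0$ is the union of two branches that are not central, so $w(A_0)<2aN$. The same holds for the complement of $A_z$. For $i\in[z]$, the set $X_i=A_i\setminus A_{i-1}$ is the third branch at a node of the path, and $w(X_i)<aN$. The load of that node in $R$ is
\begin{equation}\label{eq:load}
Q+\tfrac12\bigl(e(A_{i-1})+e(A_i)+\delta_R(X_i)\bigr).
\end{equation}
Thus $\delta_R(X_i)<N/10$, and Lemma~\ref{lem:chain}(a) gives $w(X_i)\le\delta_R(X_i)$.

Each $A_i$ is a left or a right set. A left set has at least $4N/5$ vertices of $Y_1$, and a right set has at most $N/5$. So all $A_i$ are of the same kind. Reading the path from the other end if necessary, we may assume that they are left sets. Each $A_i$ can be made clean by moving at most $2\ell e(A_i)$ layer vertices.

\emph{Case 1: $\mu(A_0)\ge0$.} The index $J$ of $A_0$ satisfies $\frac45N(J-1)<2aN$, so $J\le3a$. After cleaning, $A_0$ misses all middle layers. Removing a literal from it then saves $L$ coupling edges and costs at most $B$ edges of $H$. By removing $\mu(A_0)$ literals and applying ($*$), we see that the cleaned set cuts at least $LN+f^*$ light edges. Hence $\delta_{G_1}(A_0)\ge K_1+(\Lambda-2\ell B')e(A_0)\ge K_1$, a contradiction.

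\emph{Case 2: $\mu(A_z)\le0$.} After cleaning, $A_z$ contains all middle layers. We argue as in Case~1, adding literals instead of removing them.

\emph{Case 3: $\mu(A_{i-1})\le0\le\mu(A_i)$ for some $i$.} Let $A=A_{i-1}$, $X=X_i$ and $Z$ be the branches at the corresponding node. Move the layer vertices of $X$ into $Z$, and then make $A$ clean. This changes the load of the light edges by at most $B'(w(X)+2\ell e(A))$. By (\ref{eq:load}), that is no more than the amount by which the original contribution of the chain exceeds $\Lambda Q$. It therefore suffices to show that the light edges have load at least $LN+f^*$ in the new partition.

Put $\mu_1=-\mu(A)$, $\mu_2=\mu(A\cup X)$ and $\mu_0=\min\{\mu_1,\mu_2\}$. The set $X$ contains $\mu_1+\mu_2$ literals. Let $A'$ be $A$ together with $\mu_1$ of them, so that $A'$ is clean and $\mu(A')=0$. We obtain the literals of $A'$ by adding $\mu_1$ literals to $A$, or by removing $\mu_2$ from $A\cup X$. So the edges of $H$ have load at least
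\[
\max\{f(A),f(A\cup X)\}\ge f^*+\nu(A')-B\mu_0 .
\]
All $L$ coupling edges of a literal in $X$ count in the load. Compared with the cut of $A'$, this adds at least $k$ for each of the $\mu_1$ literals in $A'$, and at least $L-k-1$ for each of the other $\mu_2$. By ($*$), the coupling edges have load at least $LN-\nu(A')+(L-1)\mu_0$. Since $L-1=B$, the two bounds sum to $LN+f^*$.
\end{proof}

\subsection{Carving Width}

Carving width does not charge for the third branch at a node, so it needs a different construction. Fix an integer $k$ with $0\le k\le|E(G)|$, and let $N'$ be the number of ordinary vertices of $H$. Add a third pole $s_3$ to $H$. Join each literal to $s_3$ by $B$ edges. Join each ordinary vertex to each of $s_1,s_2$ by $2B$ edges. Finally, join $s_3$ to each of $s_1,s_2$ by $o=K_0+2k+2BN'-BN\ge0$ edges. Put $F=2BN+2o$.

For a partition $(S_1,S_2,S_3)$ of the ordinary vertices, let $g_i$ be the cut of $S_i\cup\{s_i\}$ in this multigraph. If $S_3=\emptyset$, then $g_3=F$, and $g_1,g_2$ are the two numbers
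\begin{equation}\label{eq:three}
F+f(S_1)-K_0-2k\pm B\mu(S_1).
\end{equation}
Lemma~\ref{lem:H}(b) implies $f(S_1)\ge f^*-B|\mu(S_1)|$, so the larger of them is at least $F+2(u(G)-k)$. In general, moving $S_3$ into $S_2$ leaves $g_1$ unchanged and changes $g_2$ by at most $2B|S_3|$. Also $g_3\ge F+3B|S_3|$. Averaging the bounds on $\max\{g_1,g_2\}$ and on $g_3$, we find that every partition satisfies
\begin{equation}\label{eq:minmax}
\max\{g_1,g_2,g_3\}\ge F+u(G)-k .
\end{equation}

Take three forward chains $R_1,R_2,R_3$, called \termdef{arms}, now with $\ell=6a$ layers each. Add a link from the last layer of $R_i$ to the last layer of $R_{i+1}$, with indices modulo $3$. Any two arms and the link between them form a chain $R_{ij}$ with $2\ell$ layers. Spread $s_i$ over the first layer of $R_i$, and call the edges outside the chains light.

Choose a constant $B'$ such that each vertex meets at most $B'$ light edges, and the number of light edges plus $|E(G)|$ is at most $B'N$. Put $\Lambda=20\ell B'$. Give multiplicity $2\Lambda$ to the edges of the arms, and $\Lambda$ to those of the three added links. These edges contribute $\Lambda(\delta_{R_{12}}+\delta_{R_{13}}+\delta_{R_{23}})$ to any cut. The result $G_2$ is connected, and has bounded degree and $O(n)$ vertices. Put $K_2=2\Lambda Q+F$.

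\begin{lemma}\label{lem:carving}
If $u(G)\le k$, then $\cv(G_2)\le K_2$. In all cases, $\cv(G_2)\ge K_2+u(G)-k$.
\end{lemma}

\begin{proof}
Suppose that $u(G)\le k$, and take $S_1=S^*$ and $S_3=\emptyset$. By (\ref{eq:three}), all $g_i$ are at most $F$. For each $i$, list $S_i$, then $R_i$, and then the inner vertices of the link from $R_i$ to $R_{i+1}$, using topological orders that start with the first layer. Turn each list into a tree that adds one vertex at a time, and join the three roots to one node.

The sides to be checked are single vertices, of degree at most $4\Lambda D+B'\le K_2$, and prefixes of the lists. A prefix within $S_i$ cuts only light edges. Any other prefix contains some number $t$ of vertices of the first layer of its arm. Its cut is at most $2\Lambda Dt+g_i+B'(N-t)\le K_2$.

For the lower bound, suppose that all tree edges of some layout have load below $K_2+u(G)-k$, which is at most $\Lambda(2Q+N/10)$. By Lemma~\ref{lem:chain}(b), no side is central in all three chains $R_{ij}$. Choose a node at which each branch has at most half of the $3\ell N$ layer vertices. A branch with at least $(\ell+a)N$ of them would be central in all three chains. So each branch has fewer than $(\ell+a)N$, and therefore more than $(\ell-2a)N$.

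Each branch fails to be central in some chain, and so has weight below $aN$ there. It then has weight above $(\ell-3a)N=\ell N/2$ in the remaining arm. Hence the branches can be numbered $A_1,A_2,A_3$ so that $A_i$ has weight above $\ell N/2$ in $R_i$, and below $aN$ in the other two arms together.

Now $A_1$ is central in $R_{12}$ and in $R_{13}$, and the sum $e$ of its two excesses is at most $N/10$. Read these chains from the first layer of $R_1$. A right set would have weight at most $\ell N/5$ in $R_1$, or at least $4\ell N/5$ in the other arm. So $A_1$ is a left set in both. It therefore misses at most $2e$ vertices of the first layer of $R_1$, and contains at most $2e$ of the first layer of each other arm.

Let $S_i$ be the set of ordinary vertices in $A_i$. We obtain $\delta_{G_2}(A_1)\ge\Lambda(2Q+e)+g_1-6eB'\ge2\Lambda Q+g_1$. The same holds for $A_2$ and $A_3$, and (\ref{eq:minmax}) gives a contradiction.
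\end{proof}

\section{Relating Multigraphs to SCFGs}\label{sec:scfg}

\subsection{From Multigraphs to Permutations}

Gildea and Satta \cite{GS16} turn graphs into permutations in order to approximate treewidth. We need a transformation that preserves the widths up to a fixed scaling and an additive constant.

\begin{lemma}\label{lem:permutation}
For every degree bound there is a constant $c$ with the following property. From a connected multigraph $G'$ with $n'\ge3$ vertices that obeys the bound, one can construct in polynomial time a permutation $\pi$ of length at most $cn'$ such that
\[
\cw(G_\pi)\le4\cw(G')+c,\qquad \vc(G_\pi)\ge4\vc(G')-2,\qquad
-2\le\cv(G_\pi)-4\cv(G')\le c .
\]
\end{lemma}

\begin{proof}
Replace each vertex $v$, of degree $d_v$, by a square array of vertices with side $4d_v^2$. Divide its rows into $d_v$ groups of $4d_v$, and run a red path through each group, one row after another. Run $d_v$ green paths through the columns in the same way. The edges of these paths are \emph{internal} to $v$.

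Double every edge of $G'$ and take an Euler tour. It visits $v$ exactly $d_v$ times. Substituting the red paths of $v$ for these visits gives a red Hamiltonian cycle, and the green paths give a green one. In their union $G^\circ$, each edge of $G'$ is represented by four \emph{external} edges. Deleting one edge of each color leaves a permutation multigraph $G_\pi$, and lowers any load by at most two.

The upper bounds follow by replacing each vertex, in an order or in a tree layout of $G'$, by the boundedly many vertices of its array.

For the lower bounds, consider a partition of $G^\circ$. Call $v$ \emph{broken} if at least $4d_v$ of its internal edges join different parts. Suppose that $v$ is not broken. Then fewer than $4d_v$ of its rows and columns together are split, and all the others lie in a single part $P(v)$. A vertex of the array outside $P(v)$ lies in a split row and a split column. There are fewer than $4d_v^2$ of these, so $P(v)$ has more than three quarters of the array. Moreover, each red or green path of $v$ meets $P(v)$. Hence each path end outside $P(v)$ can be assigned its own internal edge joining different parts, namely the first edge that enters $P(v)$ from that end.

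Take a tree layout of $G^\circ$. For each $v$, choose a tree edge $\epsilon(v)$ with at least a third of the array of $v$ on each side. Subdivide it and attach a new leaf $v$. Deleting the old leaves, pruning, and suppressing nodes of degree two gives a tree layout of $G'$.

Say that an edge $uv$ of $G'$ \emph{uses} an old tree edge or node if that edge or node lies on the path from $\epsilon(u)$ to $\epsilon(v)$. We include these two edges in the path, but not its two extreme nodes. Every load in the new layout is at most the number of edges using some old tree edge or node, and for the load of a tree edge we may take an old tree edge. It remains to show that this number is at most a quarter of the old load.

Fix an old tree edge or internal node, with its partition. If it is the edge $\epsilon(v)$, then $v$ is broken. If $v$ is not broken, then $P(v)$ is the part in the direction of $\epsilon(v)$. Consider any of the four external edges of an edge $uv$ that uses our tree edge or node. If $u$ or $v$ is broken, charge it to an internal edge of that vertex joining different parts; there are enough of these. Otherwise $P(u)\ne P(v)$. Then the external edge either joins different parts itself, or has an end outside the corresponding part $P(u)$ or $P(v)$. In the latter case, charge it to the internal edge assigned to that path end. No edge is charged twice, as required.
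\end{proof}

\subsection{Space and Time Complexity}

Let $\opt$ denote any one of $\LS$, $\LT$, $\BS$ and $\BT$.

\begin{theorem}\label{thm:main}
For each fixed $\Delta$ there is a polynomial-time algorithm with the following behavior. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$ and an integer $0\le k\le|E(G)|$, it outputs a permutation $\pi$ of length $O(n)$ and an integer $K$ such that
\[
\opt(\pi)\le K\ \text{ if }u(G)\le k,\qquad\qquad \opt(\pi)\ge K+u(G)-k\ \text{ if }u(G)>k .
\]
\end{theorem}

\begin{proof}
For $\LS$, $\LT$ and $\BT$, apply Lemma~\ref{lem:permutation} to $G_1$. By Lemmas~\ref{lem:basic}, \ref{lem:upper} and~\ref{lem:lower}, $\opt(\pi)$ differs by at most a constant from $4K_1=4(\Lambda Q+LN+K_0)+8u(G)$. For $\BS$, apply Lemma~\ref{lem:permutation} to $G_2$, and use Lemmas~\ref{lem:basic} and~\ref{lem:carving}.

In both cases we can compute $K$ such that $\opt(\pi)\le K$ if $u(G)\le k$, and $\opt(\pi)\ge K+4(u(G)-k)-c$ otherwise. Here the integer $c\ge1$ depends only on $\Delta$. To absorb it, run the construction on $c$ disjoint copies of $G$, with $ck$ in place of $k$.
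\end{proof}

\begin{theorem}\label{thm:additive}
There is $\varepsilon>0$ such that, given a permutation $\pi$ of length $r$ and an integer $K$, it is NP-hard to distinguish $\opt(\pi)\le K$ from $\opt(\pi)>K+\varepsilon r$.
\end{theorem}

\begin{proof}
There are constants $\Delta$ and $\gamma>0$ for which it is NP-hard to distinguish $u(G)\le k$ from $u(G)>k+\gamma n$, for $n$-vertex graphs of maximum degree at most $\Delta$ \cite{PY91,ALMSS}. Apply Theorem~\ref{thm:main}, in which $r=O(n)$.
\end{proof}

\subsection{Arbitrary Constant Ratios}

Our last theorem, unlike the preceding ones, depends on the preprint \cite{Bon26b}, and through it on \cite{Ope26}. We use Lemmas 3 and 4 of \cite{Bon26b} in the following form. There is an absolute constant $b$ such that, for every fixed integer $h\ge1$, a polynomial-time algorithm maps a 3-CNF formula to a multigraph $M$ with $n\ge h$ vertices and $O_h(n^2)$ edges, with these properties. If the formula is satisfiable, then $\cw(M)\le bn^2$. If it is not, then $\delta_M(S)\ge h|S|(n-|S|)$ for every $S$. (The cutwidth bound is given by the leaf order of the tree in that Lemma~4. The edge count is stated in its proof.)

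\begin{theorem}\label{thm:ratio}
For every $C>1$ there is $\alpha>0$ such that, for permutations $\pi$ of length $r$, it is NP-hard to distinguish $\LT(\pi)\le\alpha r$ from $\BS(\pi)>C\alpha r$.
\end{theorem}

\begin{proof}
Take $h\ge4$. We may assume that $M$ is connected, since otherwise the formula is satisfiable. Replace each vertex $v$, of degree $d_v$, by an expander on $d_v$ vertices, each of which receives one edge end of $v$. We use standard expanders with edge expansion at least one and with degree bounded by an absolute constant. The resulting multigraph $M'$ has $O_h(n^2)$ vertices.

In the satisfiable case all $d_v$ are at most $2bn^2$. Listing the expanders in an optimal order of $M$ gives $\cw(M')=O(n^2)$, with a constant independent of $h$.

In the unsatisfiable case all $d_v$ are at least $h(n-1)$. Give weight $1/d_v$ to each vertex of the expander of $v$. Any tree layout of $M'$ has a side $A$ of weight between $n/3$ and $2n/3$. Let $S$ consist of the vertices $v$ that have more than half of their expander in $A$. Let $j$ be the number of vertices that must be moved to turn $A$ into the union of the expanders of $S$. Expansion gives $\delta_{M'}(A)\ge\max\{j,\delta_M(S)\}$. If $j<hn(n-1)/6$, then $n/6\le|S|\le5n/6$, and so $\delta_M(S)\ge5hn^2/36$. In either case $\cv(M')\ge hn^2/8$.

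Apply Lemma~\ref{lem:permutation} to $M'$. Append fixed points to the permutation until its length is exactly $r=c_hn^2$, for a suitable constant $c_h$. This raises the cutwidth by at most two and does not lower the carving width. By Lemma~\ref{lem:basic}, $\LT(\pi)\le b'n^2$ in the satisfiable case, with $b'$ independent of $h$. In the other case $\BS(\pi)\ge hn^2/2-2$. Take $h>2Cb'+4$ and $\alpha=b'/c_h$.
\end{proof}

\section{Discussion}

The exponents of a given strategy are easy to evaluate. So, unless P${}={}$NP, every efficient method for choosing strategies loses a factor $n^{\Omega(r)}$ in its parsing bound for some rules of length $r$, where $n$ is now the sentence length. Choosing a strategy arbitrarily loses no more than $n^{O(r)}$. This is a worst-case statement. Our constants are enormous, and it says nothing about the short rules extracted from parallel text.

For exact optimization, dynamic programming over subsets of $[r]$ takes time $2^{O(r)}$. By Theorem~\ref{thm:main}, an algorithm with nondecreasing running time $T(r)$ for any of the four problems decides maximum cut in bounded degree in time $T(O(n))+n^{O(1)}$. The reduction of \cite{CGMRS} gives $T(O(n^9))$ for its source problem. We state this consequence as a reduction, without assuming the Exponential Time Hypothesis, because recent preprints claim to refute that hypothesis; see the discussion in \cite{Gas26}. By Lemma~\ref{lem:basic} and the bound $0\le\LS(\pi)-\cw(G_\pi)\le4$, our results also apply to the cutwidth and carving width of multigraphs of maximum degree four, after taking more disjoint copies to absorb the additive constants.

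\paragraph*{Open Problems}
We have not obtained linear size and an arbitrary constant ratio in a single reduction. We also do not know the best constant $\varepsilon$ in Theorem~\ref{thm:additive}, or how fast the ratio $C$ in Theorem~\ref{thm:ratio} can grow as $\alpha$ tends to zero.

\end{document}
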